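\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}
\def\one{\mathbf{1}}

\title{Boundary correlations of the open multispecies TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multispecies TASEP on signed permutations governs reduced random walks in the affine Weyl groups of types B and C. We determine the joint stationary distribution of the first $k$ particles, for every $k$, when the rates at the left boundary are arbitrary and the rate at the right boundary equals the bulk rate. For $1\le \theta_1<\cdots<\theta_k\le n$, the probability that $w_a\ge\theta_a$ for all $a\le k$ is a product of one-point probabilities. Every other correlation, and the whole stationary distribution, is obtained from a polynomial version of this product by Demazure--Lusztig operators. The proof constructs a homomorphism of Hecke algebra modules from functions on the state space to rational functions. As an application we prove the conjecture of Aas, Ayyer, Linusson and Potka on the two-point correlations of the $B$-MultiTASEP.
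\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The paper \cite{AALP} of Aas, Ayyer, Linusson and Potka found the limiting directions of Lam's reduced random walks \cite{La} in the affine Weyl groups of types B, C and D. These directions are read off from a totally asymmetric simple exclusion process (TASEP) whose states are signed permutations. Projecting to processes with two species gave certain sums of two-point correlations, which is enough for the directions but does not determine the correlations themselves. For type B, the authors conjectured closed formulas for all correlations of the two particles next to the boundary \cite[\S3.2]{AALP}. One of the formulas says that these particles behave independently when their labels are in order and not consecutive. This paper proves the conjecture and computes the correlations of any number of particles next to the boundary.

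On a ring, the two-point correlations were found by Ayyer and Linusson \cite{AyL}. They discovered the independence phenomenon there and conjectured it for more points; see also \cite{AaL}. With open boundaries, Cantini \cite{Ca1} and Cantini, Garbali, de Gier and Wheeler \cite{CGGW} expressed the stationary weights through Koornwinder polynomials, and Corteel, Mandelshtam and Williams \cite{CMW} gave tableau formulas for these polynomials in the two-species case. More recently, Mandelshtam and Valencia-Porras \cite{MV} constructed multiline queues of type C for the open TASEP, and Bufetov and Tian \cite{BT} obtained two-site boundary correlations on the half-line. To our knowledge, none of this work gives the correlations conjectured in \cite{AALP} or the product formula proved here.

In Section 2 we define the chains and two representations of the Hecke algebra $H_k$ of type $B_k$. The first is the space $M_k$ of functions of the first $k$ particles. It is a free module, with a basis given by the events $w_1\ge\theta_1,\ldots,w_k\ge\theta_k$ for increasing sequences $\theta$. The second is the polynomial representation. Evaluation at $x_1=\cdots=x_n=1$ kills the image of the Markov generator on polynomials. Hence the stationary distribution is known as soon as the two representations are related by a map which respects both boundaries.

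In Section 3 we construct this map. We introduce one-variable polynomials $\chi_1,\ldots,\chi_n$ and send the basis element labeled by $\theta$ to $\chi_{\theta_1}(x_1)\cdots\chi_{\theta_k}(x_k)$. The main work is to show that the maps for different $k$ agree (Theorem \ref{consistency}). We reduce this to three identities in at most three variables. Compatibility with the right boundary then follows by bounding degrees (Theorem \ref{rightboundary}).

In Section 4 we deduce a formula for every boundary correlation (Theorem \ref{main}), the independence property (Corollary \ref{independence}), and a Wronskian formula for decreasing patterns (Corollary \ref{wronskian}). The two rates at the left boundary are arbitrary. The rate at the right boundary is equal to the bulk rate throughout, and Remark \ref{sharp} shows that independence can fail without this condition. In Section 5 we specialize to type B. Theorem \ref{twopoint} is the conjecture of \cite{AALP}, and Theorem \ref{kpoint} extends two of its formulas to any number of points.

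Two ingredients of our method come from earlier work. The passage from exchange relations in auxiliary variables to stationarity is that of \cite{Ca1, CGGW}. The plan of starting from a product for one extreme state and reaching the other states by divided differences is familiar from quantum Schubert polynomials \cite{FGP}, and was used for the ring in \cite{Ca2}. For the ring, the product formula for the probability of the sorted state is due to Aas \cite{Aa}. Our proofs use only the standard facts about Hecke algebras recalled in Section 2.

\section{The open multispecies TASEP and the Hecke algebra $H_k$}

This section sets up the Markov chains and writes their generators in terms of operators $\pi_0,\ldots,\pi_n$. These operators act both on functions of the state and on rational functions.

\subsection{The chains}\label{chains}

Fix $n\ge2$. For $0\le k\le n$, let $\Omega_k$ be the set of sequences $w=(w_1,\ldots,w_k)$ in $\{\pm1,\ldots,\pm n\}$ with distinct absolute values. Write $ws_0$ for $w$ with the sign of $w_1$ changed, and $ws_a$ for $w$ with $w_a$ and $w_{a+1}$ interchanged.

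Let $\alpha>0$ and $\gamma\ge0$. The \emph{$(\alpha,\gamma)$-chain} is the continuous time Markov chain on $\Omega_n$ with the following moves.
\begin{enumerate}[\quad(M1)]
\item For $1\le a\le n-1$, if $w_a>w_{a+1}$ then $w\to ws_a$ at rate $1$.
\item If $w_n>0$ then $w_n$ changes sign at rate $1$.
\item $w\to ws_0$ at rate $\alpha$ if $w_1<0$, and at rate $\gamma$ if $w_1>0$.
\end{enumerate}
The \emph{$B$-chain} is obtained by lowering the rate of (M1) for $a=1$ to $\frac12$, and replacing (M3) by
\begin{enumerate}[\quad(M3$'$)]
\item[(M3$'$)] if $w_1+w_2<0$ then $(w_1,w_2)\to(-w_2,-w_1)$ at rate $\frac12$.
\end{enumerate}
After the reflection $w\mapsto(-w_n,\ldots,-w_1)$, the $B$-chain and the $(1,0)$-chain are the continuous time versions of the $B$-MultiTASEP and the $\check C$-MultiTASEP of \cite[\S4]{AALP}.

In each chain the state $(1,2,\ldots,n)$ can be reached from every state. For the $(\alpha,\gamma)$-chain, repeatedly sort the entries and change the sign of a negative first entry. For the $B$-chain, the moves (M1) and (M3$'$) decrease the length function of type D and preserve the parity of the number of negative entries. They therefore lead to $(\pm1,2,\ldots,n)$, with the sign given by that parity, and one move (M2) changes the parity. It follows that each chain has a unique stationary distribution $\PP$, and that $\PP$ spans the left kernel of the generator.

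To treat the chains together, put
\begin{equation}\label{params}
(p,\sigma)=\Big(\frac{\alpha}{\alpha+\gamma},\ \frac{1-\alpha+\gamma}{\alpha+\gamma}\Big)\ \text{ for the $(\alpha,\gamma)$-chain},
\qquad (p,\sigma)=(\tfrac12,0)\ \text{ for the $B$-chain}.
\end{equation}
In all cases $0<p\le1$ and $2p+\sigma>0$.

\subsection{The modules $M_k$}

Let $M_k$ be the space of complex valued functions on $\Omega_k$, and let $e_u$ be the indicator function of $u\in\Omega_k$. We regard $M_{k-1}$ as the subspace of $M_k$ consisting of the functions which do not depend on $w_k$. Define operators on $M_k$ by
\begin{align*}
(\pi_0f)(w)&=p\,f(|w_1|,w_2,\ldots)+(1-p)f(-|w_1|,w_2,\ldots),\\
(\pi_af)(w)&=f(\ldots,\min(w_a,w_{a+1}),\max(w_a,w_{a+1}),\ldots),\qquad 1\le a\le k-1,
\end{align*}
and on $M_n$ define also $(\pi_nf)(w)=f(w_1,\ldots,w_{n-1},-|w_n|)$. Let
\begin{equation}\label{Tdef}
T_0=p^{-1}\pi_0-1\qquad\text{and}\qquad T_a=\pi_a-1\quad\text{for }1\le a\le n-1.
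\end{equation}
When $p=\frac12$, the operator $T_0$ changes the sign of $w_1$. So the generators of the $(\alpha,\gamma)$-chain and of the $B$-chain are, respectively,
\begin{equation}\label{generators}
L=(\alpha+\gamma)(\pi_0-1)+\sum_{a=1}^n(\pi_a-1)
\quad\text{and}\quad
L=\tfrac12T_1+\tfrac12T_0T_1T_0+\sum_{a=2}^n(\pi_a-1).
\end{equation}

Put $q_0=(1-p)/p$, and $q_a=0$ for $a\ge1$. The \emph{Hecke algebra} $H_k$ has generators $T_0,\ldots,T_{k-1}$ and relations $(T_i-q_i)(T_i+1)=0$,
$$T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_aT_{a+1}T_a=T_{a+1}T_aT_{a+1}\ \ (a\ge1),\qquad T_iT_j=T_jT_i\ \ (|i-j|>1).$$
Let $H_k^+$ be the subalgebra generated by $T_1,\ldots,T_{k-1}$. Call $i$ an \emph{ascent} of $u$ if $i=0$ and $u_1>0$, or if $i\ge1$ and $u_i<u_{i+1}$. The definitions give
\begin{equation}\label{regular}
T_ie_u=\begin{cases} e_{us_i},&\text{if $i$ is an ascent of $u$,}\\ (q_i-1)e_u+q_ie_{us_i},&\text{otherwise.}\end{cases}
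\end{equation}
These are the formulas for the regular representation of $H_k$ (see \cite[\S7.1]{Hu}). Thus $M_k$ is a free $H_k$-module with basis $\{e_\theta\mid\theta\in\Theta_k\}$, where
$$\Theta_k=\{\theta=(\theta_1,\ldots,\theta_k)\mid 1\le\theta_1<\cdots<\theta_k\le n\}.$$

\subsection{The threshold functions $h_\theta$}

For $s\ge1$, let $h_s\in M_1$ be the indicator function of $w_1\ge s$, so that $h_s=0$ for $s>n$. For $f\in M_l$ and $g\in M_m$, define
$$(f\otimes g)(w)=f(w_1,\ldots,w_l)\,g(w_{l+1},\ldots,w_{l+m}),$$
and put $h_\eta=h_{\eta_1}\otimes\cdots\otimes h_{\eta_k}$. Since the entries of a state are distinct,
\begin{equation}\label{repeat}
h_s\otimes h_s\otimes g=\pi_1(h_s\otimes h_{s+1}\otimes g),
\end{equation}
and similarly at any two adjacent positions. Also,
\begin{equation}\label{flip}
T_0(h_1\otimes g)=(1-h_1)\otimes g.
\end{equation}
Let $M_k^{\ge s}$ be the space of functions supported on the sequences with all entries $\ge s$.

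\begin{lemma}\label{free}
The set $\{h_\theta\mid\theta\in\Theta_k\}$ is a basis of $M_k$ as an $H_k$-module. For $s\ge1$, the $H_k^+$-module $M_k^{\ge s}$ is generated by the $h_\theta$ with $\theta_1\ge s$.
\end{lemma}
\begin{proof}
If $w_a\ge\theta_a$ for all $a$, then either $w=\theta$ or the sum of the entries of $w$ exceeds that of $\theta$. Hence $h_\theta-e_\theta$ lies in the sum of the spaces $H_k^+e_{\theta'}$, over those $\theta'\in\Theta_k$ which have $\theta_1'\ge\theta_1$ and a larger sum of entries than $\theta$. Both statements follow by triangularity.
\end{proof}

\subsection{The polynomial representation}

On $\CC(x_1,\ldots,x_n)$, let $s_0$ invert $x_1$, let $s_n$ invert $x_n$, and let $s_a$ interchange $x_a$ and $x_{a+1}$ for $1\le a\le n-1$. Put $y_a=x_a+x_a^{-1}$ and $\partial_a=(x_a-x_{a+1})^{-1}(1-s_a)$. Define
\begin{equation}\label{polyrep}
\begin{gathered}
\pi_af=-\partial_a(x_{a+1}f)\quad\text{for }1\le a\le n-1,\\
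\pi_0f=f+\frac{p+\sigma x_1+(p-1)x_1^2}{1-x_1^2}(s_0f-f),\qquad
\pi_nf=f+\frac{x_n^2}{x_n^2-1}(s_nf-f).
\end{gathered}
\end{equation}
Each $\pi_i$ preserves Laurent polynomials and commutes with multiplication by $s_i$-invariant functions. Moreover
\begin{equation}\label{pivalues}
\pi_i1=1,\qquad \pi_0x_1=py_1+\sigma,\qquad \pi_ax_a=0\quad\text{for }1\le a\le n.
\end{equation}
Define $T_i$ by \eqref{Tdef} and $L$ by \eqref{generators}. Then $T_a=-x_a\partial_a$ for $a\ge1$. For the $B$-chain, $T_0=s_0$.

By a theorem of Noumi \cite{No} (see also \cite{Sa}), for any $b,c,t$ the operators
$$-bc+\frac{(1+bx_1)(1+cx_1)}{1-x_1^2}(s_0-1)\qquad\text{and}\qquad t+\frac{x_a-tx_{a+1}}{x_a-x_{a+1}}(s_a-1)$$
satisfy the relations of the Hecke algebra of type $B_n$ with parameters $-bc$ and $t$. Taking $t=0$, $bc=-q_0$ and $b+c=\sigma/p$ shows that \eqref{polyrep} defines an action of $H_n$.

\begin{lemma}\label{telescope}
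If $f$ is regular at $\one=(1,\ldots,1)$, then $(Lf)(\one)=0$.
\end{lemma}
\begin{proof}
Let $f_a=(\partial f/\partial x_a)(\one)$. The value of $(\pi_i-1)f$ at $\one$ is $(2p+\sigma-1)f_1$ for $i=0$, is $f_{i+1}-f_i$ for $1\le i\le n-1$, and is $-f_n$ for $i=n$. For the $(\alpha,\gamma)$-chain we have $(\alpha+\gamma)(2p+\sigma-1)=1$, so the sum telescopes to $0$. For the $B$-chain, the first two terms of $L$ contribute $\frac12(f_2-f_1)+\frac12(f_2+f_1)=f_2$, and the remaining terms contribute $-f_2$.
\end{proof}

\subsection{The elements $C$ and $C'$}

For $0\le m\le n-1$, let
$$C=C_m=T_m\cdots T_2T_1\qquad\text{and}\qquad C'=T_m\cdots T_2,$$
where an empty product is $1$. The braid relations give
\begin{equation}\label{slide}
CT_a=T_{a-1}C\quad\text{for }2\le a\le m,\qquad\text{and}\qquad C'T_a=T_{a-1}C'\quad\text{for }3\le a\le m.
\end{equation}
If $m\ge1$, then $C$ kills every function which is symmetric in its first two arguments, in either representation. If $m\ge2$, then $C'\pi_2=0$.

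\begin{lemma}\label{move}
If $g\in M_m^{\ge s}$, and $f\in M_1$ is supported on values less than $s$, then $C(f\otimes g)=g\otimes f$.
\end{lemma}
\begin{proof}
On the support of $f\otimes g$ the first entry is smaller than all the others. By the first case of \eqref{regular}, the operators $T_1,\ldots,T_m$ move this entry to the right one step at a time.
\end{proof}

\section{The polynomials $\chi_j$ and the maps $E_k$}

In this section we construct a map from $M_n$ to rational functions which commutes with all of $\pi_0,\ldots,\pi_n$. It commutes with $\pi_0,\ldots,\pi_{n-1}$ by construction. To handle $\pi_n$ we need to know what the map does on functions of fewer particles.

\subsection{The polynomials $\chi_j$}

Define monic polynomials $V_m(y)$ by
$$V_0=1,\qquad V_1=y-\sigma/p,\qquad V_2=yV_1-1/p,\qquad V_{m+1}=yV_m-V_{m-1}\quad\text{for }m\ge2,$$
and define $Z_0,\ldots,Z_n$ by
\begin{equation}\label{Zdef}
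\prod_{a=1}^n(y+y_a)=\sum_{m=0}^nZ_mV_m(y).
\end{equation}
The $Z_m$ are symmetric polynomials in $y_1,\ldots,y_n$. Their values $Z_m(\one)$ are the coefficients of $(y+2)^n$ in the basis $V_m$. These are positive, because $(y+2)V_m$ is a combination of $V_{m-1}$ (if $m\geq1$), $V_m$ and $V_{m+1}$ with positive coefficients. For $m=0$ this uses $2p+\sigma>0$.

Let $\cS$ be the ring of symmetric polynomials in $y_1,\ldots,y_n$ with $Z_0,\ldots,Z_{n-1}$ inverted, and let $\cR=\cS[x_1^{\pm1},\ldots,x_n^{\pm1}]$. The elements of $\cR$ are regular at $\one$, and the $\pi_i$ are $\cS$-linear operators on $\cR$.

Define $\chi_j\in\cS[x]$ by $\chi_j=0$ for $j>n$ and
\begin{equation}\label{recursion}
\chi_j(x)=\kappa_j\,x\,\big(1-\chi_{j+1}(x)\big),\qquad\text{where}\quad\kappa_j=\frac{Z_j}{Z_{j-1}},\quad\text{for }1\le j\le n.
\end{equation}
Explicitly,
$$\chi_j(x)=\sum_{m=1}^{n-j+1}(-1)^{m-1}\frac{Z_{j-1+m}}{Z_{j-1}}x^m.$$

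\subsection{Three identities}

For $1\le s\le n$, let
$$D_s(x_1,x_2)=\pi_1\chi_s(x_1)=\frac{x_1\chi_s(x_2)-x_2\chi_s(x_1)}{x_1-x_2}.$$

\begin{prop}\label{identities}
\begin{enumerate}[(a)]
\item $\pi_1\big(\chi_s(x_1)(1-\chi_{s+1}(x_2))\big)=0$.
\item If $n\ge3$ and $s<n$, then
$$\pi_1\big(\chi_s(x_1)D_{s+1}(x_2,x_3)\big)-D_s(x_1,x_2)\chi_{s+1}(x_3)=\pi_2\big(D_s(x_1,x_2)(1-\chi_{s+1}(x_3))\big).$$
\item $\pi_0\chi_1(x_1)=p$, and $\pi_0D_1(x_1,x_2)=p\chi_1(x_2)+S$ for some $S\in\cR$ with $s_1S=S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $v=1-\chi_{s+1}$ and $v_a=v(x_a)$, so that $\chi_s(x_a)=\kappa_sx_av_a$.

(a) The function $\chi_s(x_1)v_2$ is $x_1$ times the symmetric function $\kappa_sv_1v_2$, and $\pi_1x_1=0$.

(b) We have $D_{s+1}(x_2,x_3)-\chi_{s+1}(x_3)=x_3\partial_2v_2$ and $D_s(x_1,x_2)=-\kappa_sx_1x_2\partial_1v_1$. So the left and right sides of (b) are
$$-\kappa_sx_1x_2x_3\,\partial_1\partial_2(v_1v_2)\qquad\text{and}\qquad\kappa_sx_1x_2x_3\,\partial_2\partial_1(v_1v_3).$$
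In terms of the divided differences of $v$,
\begin{align*}
\partial_1\partial_2(v_1v_2)&=\frac{v_1v[x_2,x_3]-v_2v[x_1,x_3]}{x_1-x_2}=v[x_1,x_2]v[x_2,x_3]-v_2v[x_1,x_2,x_3],\\
\partial_2\partial_1(v_1v_3)&=\frac{v_3v[x_1,x_2]-v_2v[x_1,x_3]}{x_2-x_3}=-v[x_1,x_2]v[x_2,x_3]+v_2v[x_1,x_2,x_3].
\end{align*}
This proves (b).

(c) By \eqref{pivalues} and the relation $x_1^{m+1}=y_1x_1^m-x_1^{m-1}$, we have $\pi_0(x_1^m)=(-1)^mpV_m(-y_1)$ for $m\ge1$. Therefore, by \eqref{Zdef},
$$p-\pi_0\chi_1(x_1)=\frac{p}{Z_0}\sum_{m=0}^nZ_mV_m(-y_1)=0.$$

Write $\chi_1(x)=A(y)+B(y)x$, where $y=x+x^{-1}$ and $A,B\in\cS[y]$. Put $\lambda(y)=py+\sigma$ and $\varphi(y)=A(y)(y-\lambda(y))+B(y)$, so that $\pi_0(x_1^{-1}\chi_1(x_1))=\varphi(y_1)$. We have just shown that $A+B\lambda$ takes the value $p$ at $y_1$. By symmetry it also takes the value $p$ at $y_2$, and substituting this for $p$ gives
\begin{equation}\label{phi}
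\chi_1(x_2)\big(x_2^{-1}-\lambda(y_2)\big)+px_2=\varphi(y_2).
\end{equation}
Since $(x_1-x_2)(x_1^{-1}-x_2)=x_2(y_2-y_1)$,
$$(y_2-y_1)D_1(x_1,x_2)=\chi_1(x_2)(x_2^{-1}-x_1)-\chi_1(x_1)(x_1^{-1}-x_2).$$
Applying $\pi_0$ and then \eqref{phi},
\begin{align*}
(y_2-y_1)\,\pi_0D_1(x_1,x_2)&=\chi_1(x_2)\big(x_2^{-1}-\lambda(y_1)\big)-\varphi(y_1)+px_2\\
&=\varphi(y_2)-\varphi(y_1)+p(y_2-y_1)\chi_1(x_2).
\end{align*}
So (c) holds with $S=(\varphi(y_2)-\varphi(y_1))/(y_2-y_1)$.
\end{proof}

\subsection{The maps $E_k$}

For $\theta\in\Theta_k$, let $\chi_\theta=\chi_{\theta_1}(x_1)\cdots\chi_{\theta_k}(x_k)$. By Lemma \ref{free} there is a unique homomorphism of $H_k$-modules
\begin{equation}\label{Edef}
E_k\colon M_k\longrightarrow\cR\qquad\text{with}\qquad E_k(h_\theta)=\chi_\theta\quad\text{for }\theta\in\Theta_k.
\end{equation}
Its image lies in $\cS[x_1^{\pm1},\ldots,x_k^{\pm1}]$. The map $E_0$ is the inclusion of the constants.

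Let $\omega$ be the automorphism of $\cR$ given by $x_1\mapsto x_2\mapsto\cdots\mapsto x_n\mapsto x_1$. It fixes $\cS$, and $\omega T_a=T_{a+1}\omega$ for $1\le a\le n-2$. For $m\le n-1$,
\begin{equation}\label{spectator}
E_{m+1}(h_s\otimes g)=\chi_s(x_1)\,\omega E_m(g)\qquad\text{for all }g\in M_m^{\ge s+1}.
\end{equation}
Indeed, this holds by definition for $g=h_\theta$ with $\theta_1\ge s+1$. Replacing $g$ by $T_ag$ applies $T_{a+1}$ to both sides. So \eqref{spectator} follows from Lemma \ref{free}.

\subsection{The elements $E_{m+1}(h_{\theta_1}\otimes h_\theta)$}\label{Qsection}

Let $1\le m\le n-1$ and $\theta\in\Theta_m$. In this subsection and the next, write
\begin{gather*}
s=\theta_1,\qquad\bar\theta=(\theta_2,\ldots,\theta_m),\qquad D=D_s(x_1,x_2),\qquad P=\chi_{\theta_2}(x_3)\cdots\chi_{\theta_m}(x_{m+1}),\\
Q=E_{m+1}(h_s\otimes h_\theta),\qquad\bar Q=\omega E_m(h_{s+1}\otimes h_{\bar\theta}).
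\end{gather*}
By \eqref{repeat} and \eqref{spectator},
\begin{equation}\label{Qrec}
Q=\pi_1\big(\chi_s(x_1)\bar Q\big).
\end{equation}
In general $Q$ is not the product $DP$. The next proposition describes the difference.

\begin{prop}\label{key}
Let $\cA$ be the algebra generated by $T_3,\ldots,T_m$. There is an operator of the form
$$\Lambda(\psi)=\sum_rA_r\pi_2(G_r\psi),\qquad A_r\in\cA,\quad G_r\in\cS[x_3,\ldots,x_{m+1}],$$
with the sum finite, and empty if $m=1$, such that
$$\Lambda(\chi_s(x_2))=0\qquad\text{and}\qquad Q=DP+\Lambda(D).$$
\end{prop}
\begin{proof}
The proof is by induction on $m$.

\smallskip\noindent\textbf{Case: $m=1$ or $\theta_2>s+1$.} Here $\bar Q=\chi_{s+1}(x_2)P$. Then \eqref{Qrec} and Proposition \ref{identities}(a) give $Q=DP$, and we take $\Lambda=0$.

\smallskip\noindent\textbf{Case: $m\ge2$ and $\theta_2=s+1$.} Apply the inductive hypothesis to $\bar\theta$ and then apply $\omega$. Absorbing the product term into the operator, we obtain
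$$\Gamma(\psi)=\sum_rA_r(F_r\psi),\qquad A_r\in\cA,\quad F_r\in\cS[x_4,\ldots,x_{m+1}],$$
such that
$$\bar Q=\Gamma(D_{s+1}(x_2,x_3))\qquad\text{and}\qquad P=\Gamma(\chi_{s+1}(x_3)).$$
The operator $\Gamma$ commutes with $\pi_1$ and with multiplication by elements of $\cS[x_1,x_2]$. So \eqref{Qrec} and Proposition \ref{identities}(b) give
$$Q-DP=\Gamma\Big(\pi_1\big(\chi_s(x_1)D_{s+1}(x_2,x_3)\big)-D\chi_{s+1}(x_3)\Big)=\Gamma\Big(\pi_2\big(D\,(1-\chi_{s+1}(x_3))\big)\Big).$$
Define $\Lambda(\psi)=\Gamma\big(\pi_2(\psi\,(1-\chi_{s+1}(x_3)))\big)$. Since $F_r$ commutes with $\pi_2$, this has the required form, with $G_r=(1-\chi_{s+1}(x_3))F_r$. Finally, $\Lambda(\chi_s(x_2))=0$ by Proposition \ref{identities}(a) in the variables $x_2,x_3$.
\end{proof}

\begin{cor}\label{twoconsequences}
\emph{(a)} $C'(Q-DP)=0$. \quad\emph{(b)} If $s=1$, then $C\pi_0Q=p\,C\omega\chi_\theta$.
\end{cor}
\begin{proof}
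(a) By \eqref{slide}, each $C'A_r$ is a left multiple of $C'$. Now use $C'\pi_2=0$ if $m\ge2$, and $\Lambda=0$ if $m=1$.

(b) The operator $\pi_0$ commutes with $\Lambda$ and with multiplication by $P$. By Propositions \ref{identities}(c) and \ref{key},
$$\pi_0Q=\big(p\chi_1(x_2)+S\big)P+\Lambda\big(p\chi_1(x_2)+S\big)=p\,\omega\chi_\theta+SP+\Lambda(S).$$
The functions $SP$ and $G_rS$ are symmetric in $x_1,x_2$, so $C$ kills them. By \eqref{slide}, each $CA_r\pi_2$ is a left multiple of $C$. Hence $C$ kills $\Lambda(S)$ as well.
\end{proof}

\subsection{Summing over the last particle}

We first treat a last particle whose label is positive.

\begin{prop}\label{translation}
Let $0\le m\le n-1$, $\theta\in\Theta_m$ and $r\ge1$. If $m\ge1$, assume that $r\le\theta_1$. Then
\begin{equation}\label{transeq}
E_{m+1}(h_\theta\otimes h_r)-CE_{m+1}(h_r\otimes h_\theta)=\chi_\theta-C\omega\chi_\theta.
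\end{equation}
\end{prop}
\begin{proof}
The proof is by induction on $m$. For $m=0$ both sides are $0$. Let $m\ge1$, and use the notation of \S\ref{Qsection}.

\smallskip\noindent\emph{Step 1: Reduction to $r=s$.} By Lemma \ref{move}, $h_\theta\otimes(h_r-h_s)=C((h_r-h_s)\otimes h_\theta)$. Also $C(h_s\otimes h_\theta)=0$, by symmetry in the first two positions. So the left side of \eqref{transeq} is $E_{m+1}(h_\theta\otimes h_s)$ for every $r$.

\smallskip\noindent\emph{Step 2: Splitting according to the last entry.} If the last entry is $s$, then the first entry is not $s$. Thus
\begin{align*}
h_\theta\otimes h_s&=h_s\otimes h_{\bar\theta}\otimes h_{s+1}+h_{s+1}\otimes h_{\bar\theta}\otimes(h_s-h_{s+1})\\
&=h_s\otimes h_{\bar\theta}\otimes h_{s+1}+C(h_s\otimes h_{s+1}\otimes h_{\bar\theta}).
\end{align*}
The second equality uses Lemma \ref{move} and $C(h_{s+1}\otimes h_{s+1}\otimes h_{\bar\theta})=0$.

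\smallskip\noindent\emph{Step 3: Applying $E_{m+1}$.} By \eqref{spectator}, and by the inductive hypothesis for $\bar\theta$ with $r=s+1$, the first summand maps to $\chi_\theta+C'\big(\chi_s(x_1)(\bar Q-P)\big)$. By \eqref{spectator}, the second summand maps to $C'T_1(\chi_s(x_1)\bar Q)$. Adding these and using \eqref{Qrec} and Corollary \ref{twoconsequences}(a),
$$E_{m+1}(h_\theta\otimes h_s)=\chi_\theta+C'\big(Q-\chi_s(x_1)P\big)=\chi_\theta+C'\big((D-\chi_s(x_1))P\big).$$
Since $\chi_s(x_1)+\chi_s(x_2)$ is symmetric, $D-\chi_s(x_1)=T_1\chi_s(x_1)=-T_1\chi_s(x_2)$. So the last term is $-C(\chi_s(x_2)P)=-C\omega\chi_\theta$.
\end{proof}

\begin{thm}\label{consistency}
For $0\le m\le n-1$, the restriction of $E_{m+1}$ to $M_m$ is $E_m$.
\end{thm}
\begin{proof}
Both maps are $H_m$-linear, so it is enough to show that $E_{m+1}(h_\theta\otimes1)=\chi_\theta$ for $\theta\in\Theta_m$. By Lemma \ref{move} and \eqref{flip},
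$$h_\theta\otimes1=h_\theta\otimes h_1+h_\theta\otimes(1-h_1)=h_\theta\otimes h_1+C(p^{-1}\pi_0-1)(h_1\otimes h_\theta).$$
Then Proposition \ref{translation} with $r=1$ gives
$$E_{m+1}(h_\theta\otimes1)=\chi_\theta-C\omega\chi_\theta+p^{-1}C\pi_0E_{m+1}(h_1\otimes h_\theta).$$
It remains to see that the last two terms cancel. If $m=0$ or $\theta_1\ge2$, then $E_{m+1}(h_1\otimes h_\theta)=\chi_1(x_1)\,\omega\chi_\theta$, and they cancel because $\pi_0\chi_1(x_1)=p$. If $\theta_1=1$, they cancel by Corollary \ref{twoconsequences}(b).
\end{proof}

\subsection{The right boundary}

Write $E=E_n$. By Theorem \ref{consistency}, $E$ restricts to $E_k$ on $M_k$ for every $k$. In particular $E(1)=1$.

\begin{thm}\label{rightboundary}
The map $E$ commutes with $\pi_0,\pi_1,\ldots,\pi_n$.
\end{thm}
\begin{proof}
Only $\pi_n$ needs to be checked. We have $M_n=M_{n-1}\oplus M'$, where $M'$ consists of the functions supported on $w_n>0$. The operator $\pi_n$ is the identity on $M_{n-1}$ and is zero on $M'$.

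If $f\in M_{n-1}$, then $Ef=E_{n-1}f$ lies in $\cS[x_1^{\pm1},\ldots,x_{n-1}^{\pm1}]$. So $\pi_nEf=Ef$.

It remains to show that $\pi_nE(M')=0$. The space $M'$ is generated as an $H_{n-1}$-module by the $e_w$ for which all entries of $w$ are positive, and $\pi_n$ commutes with $H_{n-1}$ on $\cR$. So it suffices to consider these $e_w$. They lie in $H_n^+e_{(1,\ldots,n)}$, and $e_{(1,\ldots,n)}=h_{(1,\ldots,n)}$.

Let $U$ be the $\cS$-span of the monomials $x_1^{d_1}\cdots x_n^{d_n}$ with $0\le d_a\le n-a$. Since $\chi_{a+1}$ has degree $n-a$, the recursion \eqref{recursion} gives
$$E(e_{(1,\ldots,n)})=x_1\cdots x_n\prod_{a=1}^n\kappa_a\big(1-\chi_{a+1}(x_a)\big)\in x_1\cdots x_n\,U.$$
The operator $T_a=-x_a\partial_a$ sends $x_a^bx_{a+1}^c$ to a combination of monomials of degree at most $\max(b,c)$ in $x_a$ and at most $\max(b,c)-1$ in $x_{a+1}$. So $H_n^+$ preserves $U$, and hence $x_1\cdots x_n\,U$. The elements of $U$ are $s_n$-invariant and $\pi_nx_n=0$. Therefore $\pi_n$ kills $x_1\cdots x_n\,U$.
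\end{proof}

\section{The stationary distribution}

The results of this section hold for every $(\alpha,\gamma)$-chain and for the $B$-chain. Since the $T_i$ are $\cS$-linear, the $Z_m$ may be replaced by the numbers $Z_m(\one)$ before any operator is applied. From now on we make this replacement, so that $\chi_j\in\CC[x]$.

\subsection{All boundary correlations}

Extend the notation $\chi_\eta$ to weakly increasing sequences $\eta$ of positive integers as follows. If $\eta$ is strictly increasing, let $\chi_\eta=\prod_a\chi_{\eta_a}(x_a)$. Otherwise, let $a$ be the largest index with $\eta_a=\eta_{a+1}$, let $\eta'$ be obtained from $\eta$ by adding $1$ to $\eta_{a+1}$, and put $\chi_\eta=\pi_a\chi_{\eta'}$. For a sequence of length $k$ this recursion stops after at most $k(k-1)/2$ steps. For $J\subseteq\{1,\ldots,k\}$, let $\theta+1_J$ be $\theta$ with $1$ added to the entries in the positions of $J$.

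\begin{thm}\label{main}
For every $f\in M_n$, the stationary expectation of $f$ is $(Ef)(\one)$. Explicitly, let $u\in\Omega_k$, and write $u=\theta s_{i_1}\cdots s_{i_l}$ with $\theta\in\Theta_k$ and $l$ minimal. Then
$$\PP\big((w_1,\ldots,w_k)=u\big)=\Big(T_{i_l}\cdots T_{i_1}\sum_{J\subseteq\{1,\ldots,k\}}(-1)^{|J|}\chi_{\theta+1_J}\Big)(\one).$$
For $k=n$ this becomes
$$\PP(u)=\big(T_{i_l}\cdots T_{i_1}\,\chi_1(x_1)\chi_2(x_2)\cdots\chi_n(x_n)\big)(\one).$$
\end{thm}
\begin{proof}
Let $\mu(f)=(Ef)(\one)$. Then $\mu(1)=1$. By Theorem \ref{rightboundary} and Lemma \ref{telescope}, $\mu(Lf)=(LEf)(\one)=0$ for all $f$. By the uniqueness noted in \S\ref{chains}, $\mu$ is the stationary expectation.

By \eqref{regular}, $e_u=T_{i_l}\cdots T_{i_1}e_\theta$, and
\begin{equation}\label{inclexcl}
e_\theta=(h_{\theta_1}-h_{\theta_1+1})\otimes\cdots\otimes(h_{\theta_k}-h_{\theta_k+1})=\sum_J(-1)^{|J|}h_{\theta+1_J}.
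\end{equation}
Each $\theta+1_J$ is weakly increasing. For weakly increasing $\eta$ we have $E(h_\eta)=\chi_\eta$, by Theorem \ref{consistency}, \eqref{Edef} and \eqref{repeat}. This proves the first formula. The second follows because $e_{(1,\ldots,n)}=h_{(1,\ldots,n)}$.
\end{proof}

For fixed $k$, the number of operators in this formula is bounded independently of $n$.

\subsection{Increasing and decreasing patterns}

Let $\rho_j=\chi_j-\chi_{j+1}$. Taking $k=1$ in Theorem \ref{main} gives $\PP(w_1\ge j)=\chi_j(1)$ and $\PP(w_1=j)=\rho_j(1)$.

\begin{cor}\label{independence}
If $1\le\theta_1<\cdots<\theta_k\le n$, then
$$\PP(w_1\ge\theta_1,\ldots,w_k\ge\theta_k)=\prod_{a=1}^k\PP(w_1\ge\theta_a).$$
If in addition $\theta_{a+1}\ge\theta_a+2$ for all $a$, then
$$\PP(w_1=\theta_1,\ldots,w_k=\theta_k)=\prod_{a=1}^k\PP(w_1=\theta_a).$$
\end{cor}
\begin{proof}
The first statement is the evaluation of $E(h_\theta)=\chi_\theta$ at $\one$. Under the additional hypothesis every $\theta+1_J$ is strictly increasing, and the second statement follows from \eqref{inclexcl}.
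\end{proof}

\begin{cor}\label{wronskian}
If $1\le\theta_1<\cdots<\theta_k\le n$, then
$$\PP(w_1=\theta_k,\ w_2=\theta_{k-1},\ \ldots,\ w_k=\theta_1)=\det\Big(\frac{\rho_{\theta_a}^{(b-1)}(1)}{(b-1)!}\Big)_{1\le a,b\le k}.$$
\end{cor}
\begin{proof}
The element $T=C_1C_2\cdots C_{k-1}$ of $H_k^+$ corresponds to the longest permutation, so the probability is the value of $TE(e_\theta)$ at $\one$. For each $1\le a\le k-1$, $T$ is a left multiple of $T_a$. Hence, if $\eta$ is weakly increasing with a repeated entry, then $T$ kills both $\chi_\eta$ and $\prod_a\chi_{\eta_a}(x_a)$. By \eqref{inclexcl}, $TE(e_\theta)=T\prod_a\rho_{\theta_a}(x_a)$.

We have $C_m=(-1)^mx_1\cdots x_m\,\partial_m\cdots\partial_1$, and $x_1\cdots x_m$ commutes with $C_1,\ldots,C_{m-1}$. The antisymmetrization formula for the longest divided difference therefore gives
$$T\prod_{a=1}^k\rho_{\theta_a}(x_a)=x_1^{k-1}x_2^{k-2}\cdots x_{k-1}\,\frac{\det(\rho_{\theta_a}(x_b))}{\prod_{a<b}(x_b-x_a)}.$$
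The value of this at $\one$ is the stated determinant.
\end{proof}

\begin{example}
Let $n=2$ and $\alpha=\gamma=1$, so that $p=\sigma=\frac12$. Then $(Z_0,Z_1,Z_2)=(11,5,1)$, and
$$\chi_1(x)=\frac{5x-x^2}{11},\qquad\chi_2(x)=\frac x5.$$
Theorem \ref{main} gives the first row of values below, and one checks directly that they satisfy the eight balance equations. The second row is used in Remark \ref{sharp}.
$$\begin{array}{c|cccccccc}
w&(1,2)&(2,1)&(-1,2)&(2,-1)&(1,-2)&(-2,1)&(-1,-2)&(-2,-1)\\ \hline
55\,\PP(w)&4&1&7&10&5&3&6&19\\
50\,\PP'(w)&16&4&4&6&9&6&1&4
\end{array}$$
\end{example}

\begin{remark}\label{sharp}\textbf{The rate at the right boundary.}
Take $n=2$, $\alpha=1$ and $\gamma=0$, and change the rate of (M2) to $\frac12$. The stationary distribution is then the distribution $\PP'$ in the table. Here
$$\PP'(w_1\ge1,\ w_2\ge2)=\tfrac8{25},\qquad\text{while}\qquad\PP'(w_1\ge1)\,\PP'(w_1\ge2)=\tfrac7{50}.$$
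So Corollary \ref{independence} does not extend to arbitrary rates at the right boundary. We make no claim about those chains, or about the $D$-MultiTASEP of \cite{AALP}.
\end{remark}

\section{Correlations in the $B$-MultiTASEP}

In this section $\PP$ is the stationary distribution of the $B$-chain. Write $N=2n$ and $z^{\underline r}=z(z-1)\cdots(z-r+1)$. Since $T_0=s_0$ does not change the value of a function at $\one$, Theorem \ref{main} recovers the fact, shown in \cite{AALP}, that $\PP$ is invariant under changing the sign of $w_1$.

\subsection{The polynomials $\chi_j$ for the $B$-chain}

\begin{prop}\label{Bchi}
For $1\le j\le n$,
$$\chi_j(x)=x\sum_{r=0}^{n-j}\frac{(n-j+1)^{\underline{r+1}}}{N^{\underline{r+1}}}(1-x)^r
\qquad\text{and}\qquad
\rho_j(x)=x\sum_{r=0}^{n-j}\frac{(r+1)\,(n-j)^{\underline r}}{N^{\underline{r+1}}}(1-x)^r.$$
\end{prop}
\begin{proof}
Here $V_m(z+z^{-1})=z^m+z^{-m}$ for $m\ge1$, so $Z_m(\one)=\binom{2n}{n-m}$. With $\ell=n-j+1$ this gives $\kappa_j=\ell/(N-\ell+1)$. Let $c_r(\ell)=\ell^{\underline r}/N^{\underline r}$. By downward induction on $j$, starting from $\chi_{n+1}=0$,
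$$1-\chi_{j+1}(x)=\sum_{r=0}^{\ell-1}\big(c_r(\ell-1)-c_{r+1}(\ell-1)\big)(1-x)^r=\sum_{r=0}^{\ell-1}\frac{N-\ell+1}{N-r}\,c_r(\ell-1)(1-x)^r.$$
Multiplying by $\kappa_jx$ gives the formula for $\chi_j$, since $\ell\,c_r(\ell-1)/(N-r)=c_{r+1}(\ell)$. The formula for $\rho_j$ follows from $\ell^{\underline{r+1}}-(\ell-1)^{\underline{r+1}}=(r+1)(\ell-1)^{\underline r}$.
\end{proof}

Put $x=e^\xi$, and let dots denote derivatives in $\xi$. Expanding Proposition \ref{Bchi} to second order gives, at $\xi=0$ and for $0\le i\le n$,
\begin{equation}\label{chijets}
\chi_{i+1}=\frac{n-i}{N},\qquad\dot\chi_{i+1}=\frac{n^2-i^2}{N(N-1)},\qquad\ddot\chi_{i+1}=\frac{2i(n^2-i^2)}{N(N-1)(N-2)}.
\end{equation}
Taking differences, for $1\le j\le n$,
\begin{equation}\label{rhojets}
\rho_j=\frac1N,\qquad\dot\rho_j=\frac{2j-1}{N(N-1)},\qquad\ddot\rho_j=\frac{2(3j^2-3j+1-n^2)}{N(N-1)(N-2)}.
\end{equation}

\subsection{Two-point correlations}

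Write $\PP[u,v]=\PP(w_1=u,\ w_2=v)$.

\begin{thm}\label{twopoint}
Let $1\le i<j\le n$. Let $\delta=1$ if $j=i+1$, and $\delta=0$ otherwise. Then
\begin{align*}
\PP[\pm i,j]&=\frac1{N^2}+\delta\,\frac{n^2-i^2}{N^2(N-1)},\\
\PP[\pm j,i]&=\frac{2(j-i)}{N^2(N-1)},\\
\PP[\pm j,-i]&=\frac{2(i+j-1)}{N^2(N-1)}+\delta\,\frac{4i(n^2-i^2)}{N^2(N-1)(N-2)},\\
\PP[\pm i,-j]&=\frac{6(j-i)(i+j-1)}{N^2(N-1)(N-2)}.
\end{align*}
\end{thm}
\begin{proof}
We may take the first entry to be positive. Let $f=E(e_{(i,j)})$. By \eqref{inclexcl}, \eqref{repeat} and Proposition \ref{identities}(a),
$$f=\rho_i(x_1)\rho_j(x_2)+\delta g,\qquad\text{where}\quad g=\chi_{i+1}(x_1)\chi_{i+1}(x_2)-D_{i+1}(x_1,x_2).$$
By Theorem \ref{main}, the four probabilities are the values at $\one$ of $f$, $T_1f$, $T_1T_0f$ and $T_1T_0T_1f$.

Put $x_a=e^{\xi_a}$, and let subscripts denote partial derivatives in $\xi_1,\xi_2$. On the diagonal $\xi_1=\xi_2$ we have $T_1F=F_2-F_1$ for any $F$. Since $T_0$ changes the sign of $\xi_1$, at the origin we have
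$$T_1T_0F=F_1+F_2=\frac{d}{d\xi}F(\xi,\xi).$$
Applying this with $F=f$ and with $F=T_1f$ shows that the four probabilities are the values at the origin of
$$f,\qquad f_2-f_1,\qquad f_1+f_2,\qquad f_{22}-f_{11}.$$
By \eqref{rhojets}, the term $\rho_i(x_1)\rho_j(x_2)$ contributes, respectively,
$$\frac1{N^2},\qquad\frac{2(j-i)}{N^2(N-1)},\qquad\frac{2(i+j-1)}{N^2(N-1)},\qquad\frac{6(j-i)(i+j-1)}{N^2(N-1)(N-2)}.$$

The function $g$ is symmetric, so it does not contribute to the second or the fourth value. Write $\chi=\chi_{i+1}$. Since $D_{i+1}=\chi(x_1)+T_1\chi(x_1)$, on the diagonal $g=\chi^2-\chi+\dot\chi$. By \eqref{chijets}, at the origin
$$g=\frac{n^2-i^2}{N^2(N-1)}\qquad\text{and}\qquad g_1+g_2=(2\chi-1)\dot\chi+\ddot\chi=\frac{4i(n^2-i^2)}{N^2(N-1)(N-2)}.$$
Adding the contributions completes the proof.
\end{proof}

\begin{remark}\textbf{Comparison to Aas--Ayyer--Linusson--Potka.}
In \cite{AALP}, $\langle u,v\rangle$ is the probability that the last two sites of the $B$-MultiTASEP hold $u$ and $v$, and $\bar i=-i$. By the reflection in \S\ref{chains}, $\langle u,v\rangle=\PP[-v,-u]$. So Theorem \ref{twopoint} says that
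\begin{align*}
&(1)&\langle\bar i,\bar j\rangle&=\frac1{(2n)^2}&&\text{for }j\le i-2,\\
&(2)&\langle\overline{j+1},\bar j\rangle&=\frac1{(2n)^2}+\frac{n^2-j^2}{4n^2(2n-1)}&&\text{for }j\le n-1,\\
&(3)&\langle\bar i,\bar j\rangle&=\frac{j-i}{2n^2(2n-1)}&&\text{for }j\ge i+1,\\
&&\langle i,\bar j\rangle&=\frac{i+j-1}{2n^2(2n-1)}&&\text{for }j\ge i+2,\\
&(4)&\langle j,\overline{j+1}\rangle&=\frac{j(n^2-j^2+2n-2)}{2n^2(2n-1)(n-1)}&&\text{for }j\le n-1,\\
&(5)&\langle i,\bar j\rangle&=\frac{3(i-j)(i+j-1)}{4n^2(2n-1)(n-1)}&&\text{for }j\le i-1,
\end{align*}
where $1\le i,j\le n$. These are the five parts of the conjecture in \cite[\S3.2]{AALP}.
\end{remark}

\subsection{Correlations of $k$ particles}

Part (1) and the first formula of part (3) extend to any number of particles. For the corresponding statements on a ring, see \cite{AyL, AaL}.

\begin{thm}\label{kpoint}
Let $1\le\theta_1<\cdots<\theta_k\le n$.
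\begin{enumerate}[(a)]
\item $\displaystyle\PP(w_1\ge\theta_1,\ldots,w_k\ge\theta_k)=\prod_{a=1}^k\frac{n-\theta_a+1}{2n}$. In particular, the state $(1,2,\ldots,n)$ has probability $n!/(2n)^n$.
\item If $\theta_{a+1}\ge\theta_a+2$ for all $a$, then $\PP(w_1=\theta_1,\ldots,w_k=\theta_k)=(2n)^{-k}$.
\item $\displaystyle\PP(w_1=\theta_k,\ldots,w_k=\theta_1)=\frac{k!\,\prod_{a<b}(\theta_b-\theta_a)}{\prod_{r=1}^k(2n)^{\underline r}}$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (a) and (b) follow from Corollary \ref{independence}, \eqref{chijets} and \eqref{rhojets}.

For (c), use Corollary \ref{wronskian}. Replacing each $\rho_{\theta_a}(x)$ by $\rho_{\theta_a}(x)/x$ changes the matrix by unitriangular column operations. By Proposition \ref{Bchi}, for $0\le r\le k-1$ the coefficient of $(x-1)^r$ in $\rho_j(x)/x$ is
$$(-1)^r\,\frac{(r+1)\,(n-j)^{\underline r}}{N^{\underline{r+1}}}.$$
This is a polynomial in $j$ of degree $r$ with leading coefficient $(r+1)/N^{\underline{r+1}}$. So the determinant is the product of these leading coefficients and the Vandermonde determinant of $\theta_1,\ldots,\theta_k$.
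\end{proof}

\begin{thebibliography}{CGGW}

\bibitem[Aa]{Aa} E.\ Aas, \emph{Stationary probability of the identity for the TASEP on a ring}, arXiv:1212.6366.

\bibitem[AALP]{AALP} E.\ Aas, A.\ Ayyer, S.\ Linusson and S.\ Potka, \emph{Limiting directions for random walks in classical affine Weyl groups}, Int.\ Math.\ Res.\ Not.\ \textbf{2023} (2023) 3092--3137, arXiv:2004.13399.

\bibitem[AaL]{AaL} E.\ Aas and S.\ Linusson, \emph{Continuous multi-line queues and TASEP}, Ann.\ Inst.\ Henri Poincar\'e D \textbf{5} (2018) 127--152.

\bibitem[AyL]{AyL} A.\ Ayyer and S.\ Linusson, \emph{Correlations in the multispecies TASEP and a conjecture by Lam}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{369} (2017) 1097--1125, arXiv:1404.6679.

\bibitem[BT]{BT} A.\ Bufetov and Y.\ Tian, \emph{Stationary measures and boundary correlations for multispecies half-line ASEP}, arXiv:2610.34530.

\bibitem[Ca1]{Ca1} L.\ Cantini, \emph{Asymmetric simple exclusion process with open boundaries and Koornwinder polynomials}, Ann.\ Henri Poincar\'e \textbf{18} (2017) 1121--1151, arXiv:1506.00284.

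\bibitem[Ca2]{Ca2} L.\ Cantini, \emph{Inhomogenous multispecies TASEP on a ring with spectral parameters}, arXiv:1602.07921.

\bibitem[CGGW]{CGGW} L.\ Cantini, A.\ Garbali, J.\ de Gier and M.\ Wheeler, \emph{Koornwinder polynomials and the stationary multi-species asymmetric exclusion process with open boundaries}, J.\ Phys.\ A \textbf{49} (2016) 444002, arXiv:1607.00039.

\bibitem[CMW]{CMW} S.\ Corteel, O.\ Mandelshtam and L.\ Williams, \emph{Rhombic staircase tableaux and Koornwinder polynomials}, arXiv:2312.17469.

\bibitem[FGP]{FGP} S.\ Fomin, S.\ Gelfand and A.\ Postnikov, \emph{Quantum Schubert polynomials}, J.\ Amer.\ Math.\ Soc.\ \textbf{10} (1997) 565--596.

\bibitem[Hu]{Hu} J.E.\ Humphreys, {\sl Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics \textbf{29}, Cambridge University Press, 1990.

\bibitem[La]{La} T.\ Lam, \emph{The shape of a random affine Weyl group element and random core partitions}, Ann.\ Probab.\ \textbf{43} (2015) 1643--1662.

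\bibitem[MV]{MV} O.\ Mandelshtam and J.\ Valencia-Porras, \emph{Type $C$ multiline queues and the open-boundary TASEP}, arXiv:2607.24637.

\bibitem[No]{No} M.\ Noumi, \emph{Macdonald--Koornwinder polynomials and affine Hecke rings} (in Japanese), S\=urikaisekikenky\=usho K\=oky\=uroku \textbf{919} (1995) 44--55.

\bibitem[Sa]{Sa} S.\ Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann.\ of Math.\ \textbf{150} (1999) 267--282.

\end{thebibliography}
\end{document}
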